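# Nonuniform Berry–Esseen bounds for Studentized U-statistics: a counterexample and a short proof of the corrected theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leung and Shao stated a nonuniform Berry–Esseen bound for Studentized U-statistics of degree $m$, with an exponentially small additive term. We show that this statement is false for every $m\ge2$, so it cannot be proved as written. We give a short proof of the full statement for $m=1$, and of the statement with one additional term, of order $n^{-2}$, for $m\ge2$. The additional term is not needed for $|x|$ up to order $\sqrt n$. The sample-size condition is weakened to $n>m$.

## 1. Introduction

Let $X_1,\dots,X_n$ be i.i.d., with $n>m\ge1$. Let $h$ be a symmetric kernel of degree $m$ with $Eh=0$ and $E|h|^3<\infty$. Put $g(y)=Eh(y,X_2,\dots,X_m)$ and assume $\sigma^2=Eg(X_1)^2>0$.

Let $U_n$ be the average of $h$ over all $m$-subsets of the sample, and let $q_i$ be its average over the subsets containing the index $i$. Define
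$$
\hat\sigma^2=\frac{n-1}{(n-m)^2}\sum_{i=1}^n(q_i-U_n)^2,\qquad T_n=\frac{\sqrt n\,U_n}{m\hat\sigma}.
$$
As in [LS], when $\hat\sigma=0$ we set $T_n=+\infty$, $0$ or $-\infty$ according to the sign of $U_n$. Write
$$
\gamma=\frac{E|g|^3}{\sigma^3},\qquad \beta=\frac{E|h|^3}{\sigma^3},\qquad \Delta_n(x)=|P(T_n\le x)-\Phi(x)|,
$$
so that $1\le\gamma\le\beta$. Throughout, $\bar\Phi=1-\Phi$, and $C,c$ are positive constants that depend only on $m$ and may change from line to line.

### Previous results

Uniform bounds of order $n^{-1/2}$ under a third moment are due to Bentkus and Götze [BG] for $m=1$, Jing, Wang and Zhao [JWZ] for $m=2$, and Leung, Shao and Zhang [LSZ] for all $m$. For $m=2$, Jing, Liu, Wang and Zhou [JLWZ] need only a third moment of $g$ and a $5/3$ moment of $h$.

Novak [No] showed that the classical form of the nonuniform bound fails under self-normalization. The main theorem of Leung and Shao [LS, Theorem 3.1] asserts that, for $n>\max(2,m^2)$ and all real $x$,
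$$
\Delta_n(x)\le e^{-cn/\beta^2}+C\left\{\frac1{1+|x|^3}\Big(\frac{\beta}{n^{3/2}}+\frac{\gamma}{\sqrt n}\Big)+\frac{\gamma^{2/3}\beta^{1/3}+\beta^{2/3}}{e^{c|x|}\sqrt n}\right\},\tag{LS}
$$
and in particular
$$
\Delta_n(x)\le e^{-cn/\beta^2}+\frac{C\beta}{(1+|x|^3)\sqrt n}.\tag{LS$'$}
$$

Jirak and Wu [JW] obtain nonuniform bounds for dependent sums and for Lipschitz kernels of degree two, but with a floor imposed on the variance estimate. I know of no other proof of (LS), and of no earlier correction.

### New results

**Theorem 1.** For all $n>m\ge1$ and all real $x$:

**(a)**
$$
\Delta_n(x)\le P(\hat\sigma<\sigma/4)+C\left\{\frac1{1+|x|^3}\Big(\frac{\beta}{n^{3/2}}+\frac{\gamma}{\sqrt n}\Big)+\frac{\beta^{1/3}}{e^{c|x|}\sqrt n}\right\};
$$

**(b)**
$$
P(\hat\sigma<\sigma/4)\le e^{-cn/\beta^2}+C\,\mathbf 1_{\{m\ge2\}}\,\frac{\beta}{n^2}.
$$

**Corollary 2.** Let $n>m$.

1. For $m=1$, (LS) holds for all $x$.
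2. For $m\ge2$, (LS) holds for all $x$ once $C\beta/n^2$ is added to its right side.
3. For $m\ge2$, (LS) holds unchanged for $|x|\le(\gamma/\beta)^{1/3}\sqrt n$, and (LS′) holds unchanged for $|x|\le\sqrt n$.

*Proof.* Parts 1 and 2 follow from $\beta^{1/3}\le\beta^{2/3}$. In part 3, $(1+|x|^3)\beta/n^2$ is at most $\beta/n^{3/2}+\gamma/\sqrt n$ on the first range, and at most $2\beta/\sqrt n$ on the second. ∎

**Theorem 3.** Let $m\ge2$. There is a kernel $h$ such that, for every even $n>m$ and every $K\in[1,n]$, some four-point law satisfies the assumptions above, has $\beta\le8m^3K$, and gives
$$
P(T_n=+\infty)\ge\frac{K}{4n^{5/2}},\qquad P(\hat\sigma<\sigma/4)\ge\frac{cK}{n^2}.
$$

Letting $x\to\infty$ in (LS) or (LS′) gives $P(T_n=+\infty)\le e^{-cn/\beta^2}$. Theorem 3 with $K=1$ contradicts this for large $n$. Hence **(LS) and (LS′) are false for every $m\ge2$.**

Theorem 3 also shows that the term $\beta/n^2$ in Theorem 1(b) has the optimal order. The smallest additive term that repairs (LS) has order between $\beta n^{-5/2}$ and $\beta n^{-2}$. I do not determine it.

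### Why the proof is shorter

The argument in [LS] expands $\hat\sigma^2$, censors its components separately, and estimates many terms involving the solution of Stein's equation. It also imports from [LSZ] the uniform theorem, an exponential concentration inequality and several moment computations. We avoid these through three observations.

- The Studentizer is a Euclidean norm, so the triangle inequality can replace its expansion.
- One orthogonality identity controls the effect of resampling an observation on all the remainders.
- The test function in the concentration argument can be chosen to vanish on the left, which gives the decay in $x$.

The only normal approximation result we cite is Nagaev's classical bound for i.i.d. sums. No lemma of [LS] or [LSZ] is used.

Several devices are borrowed. Randomized concentration is the method of Chen and Shao [CS]. Truncation at $1/(1+x)$ and the comparison of $v$ with $(1+v^2)/2$ are standard for self-normalized sums [JSW]. Exponential tilting is used in a related setting in [PM]. Clipping the numerator remainder at a multiple of $x$, and setting aside the event that $\hat\sigma$ is small, follow [LS].

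## 2. The counterexample

**Proof of Theorem 3.** On $\mathbb R^2$ define
$$
h_*\big((a,b),(a',b')\big)=a+b+a'+b'-ab'-a'b,\qquad h(x_1,\dots,x_m)=\sum_{j<l}h_*(x_j,x_l).
$$
Suppose that $X_i=(A_i,B_i)$ has mean zero and $A_iB_i=0$. Then $Eh=0$ and $g(a,b)=(m-1)(a+b)$. With $S_A=\sum A_i$ and $S_B=\sum B_i$,
$$
R_i:=\sum_{j\ne i}h_*(X_i,X_j)=S_A+S_B+A_i(n-2-S_B)+B_i(n-2-S_A).\tag{1}
$$
Separating the pairs that contain $i$ from those that do not gives
$$
q_i=\frac{m-1}{n-1}R_i+\frac{(m-1)(m-2)}{(n-1)(n-2)}\Big(\frac12\sum_jR_j-R_i\Big).\tag{2}
$$
If $S_A=S_B=n-2$, then every $R_i$ equals $2(n-2)$, so the $q_i$ are equal and positive. Their average is $U_n$. Therefore
$$
S_A=S_B=n-2\quad\Longrightarrow\quad T_n=+\infty.\tag{3}
$$

Put $N=n-2$ and $p=K/n^3$. Give mass $(1-p)/2$ to each of $(\pm N,0)$, and mass $p/2$ to each of $(0,\pm N)$. Then $\sigma=(m-1)N$ and
$$
\|h\|_3\le\binom m2\big(2N+2N^2p^{1/3}\big)\le2m\sigma K^{1/3}.
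$$
Thus $\beta\le8m^3K$.

Consider the event that one $B_i$ equals $N$ and all the others vanish. Its probability is
$$
\tfrac12np(1-p)^{n-1}\ge\frac{3K}{8n^2}.
$$
Given this event, $S_A/N$ is a sum of $n-1$ independent fair signs. It equals $1$ with probability $\binom n{n/2}2^{-n}\ge(2n)^{-1/2}$. By (3), this proves the first bound.

On the same event, (1) and (2) show that $n-1$ of the $q_j$ coincide, and that the remaining one differs from them by $\frac{(m-1)(n-m)}{n-1}(N-S_A)$. Hence
$$
\hat\sigma/\sigma=|1-S_A/N|/\sqrt n.
$$
The conditional probability that this is less than $1/4$ is positive for every even $n$, and has a positive limit by the central limit theorem. This proves the second bound. ∎

**The convention at $\hat\sigma=0$ is not the cause.** Take $N$ close to, but different from, $n-2$. On the sign patterns used for the first bound, (1) and (2) give $\hat\sigma>0$, while $T_n\to+\infty$ as $N\to n-2$.

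**The law need not depend on $n$.** Give $(j,0)$ and $(0,j)$ mass proportional to $|j|^{-5}$, for $j\in\mathbb Z\setminus\{0\}$. Then $\beta<\infty$. Symmetry, Chebyshev's inequality and Cauchy–Schwarz give
$$
P(X_1+\dots+X_{2l}=0)=\sum_{z\in\mathbb Z^2}P(X_1+\dots+X_l=z)^2\ge c/l.
$$
For $n=2l+2$, require also that the last two observations be $(n-2,0)$ and $(0,n-2)$. Then (3) gives $P(T_n=+\infty)\ge cn^{-11}$, which is again not exponentially small.

**The error in [LS].** Section 4 of [LS] writes $\hat\sigma^2$ as a multiple of a U-statistic with a kernel $\mathfrak h$ of degree $2m$. It infers $\mathfrak h\ge0$ from the case $n=2m$, but $\mathfrak h$ depends on $n$. For $m=2$, take four points with $h(x_1,x_2)=h(x_3,x_4)=1$ and $h=0$ on the other four pairs. Their formula then gives $\mathfrak h=8(4-n)/n$, which is negative for $n>4$.

## 3. Tools and remainders

We use four classical facts.

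- **Nagaev's bound** [Na]. If $S$ is a sum of $k$ i.i.d. centered variables $Y_j$, and $s^2=\operatorname{Var}S>0$, then for all $z$,
$$
|P(S>z)-\bar\Phi(z/s)|\le\frac{CkE|Y_1|^3}{(s+|z|)^3}.\tag{4}
$$
- **Burkholder's inequality** [Bu], combined with Minkowski's. Martingale differences $d_i$ satisfy $\|\sum d_i\|_3^2\le C\sum\|d_i\|_3^2$.
- **Hoeffding's decomposition** (see [ES]). A square-integrable function of the sample is an orthogonal sum $F=\sum_{S\subset\{1,\dots,n\}}F_S$, with $E[F\mid X_j,\,j\in I]=\sum_{S\subset I}F_S$ for every $I$.
- **Hoeffding's averaging** [Ho, Section 5]. Let $U$ be a U-statistic of degree $k$ in $N$ i.i.d. observations, and let $\varphi$ be convex. Then $E\varphi(U)\le E\varphi(M)$, where $M$ is the mean of $\lfloor N/k\rfloor$ independent copies of the kernel.

Let $F^{(i)}$ denote $F$ with $X_i$ replaced by an independent copy $X_i'$. For vectors, $|\cdot|$ is the Euclidean norm and $\|F\|_p=(E|F|^p)^{1/p}$.

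The Doob martingale differences of a real $F$ are $E[F-F^{(i)}\mid X_1,\dots,X_i]$. Hence
$$
\|F-EF\|_3^2\le C\sum_i\|F-F^{(i)}\|_3^2.\tag{5}
$$
Suppose that $F$, real or vector valued, is a sum of square-integrable functions of at most $m$ observations each. Then $F_S=0$ for $|S|>m$, so
$$
\sum_i\|F-F^{(i)}\|_2^2=2\sum_S|S|\,\|F_S\|_2^2\le2m\|F\|_2^2.\tag{6}
$$

From now on, scale $h$ so that $\sigma=1$. Put $g_i=g(X_i)$, $r_i=q_i-g_i$, and
$$
\xi_i=\frac{g_i}{\sqrt n},\qquad W=\sum_i\xi_i,\qquad D=\frac{\sqrt n}mU_n-W,\qquad \rho_i=\frac{\sqrt{n-1}}{n-m}(q_i-U_n)-\xi_i.
$$
Regarding $\xi$ and $\rho$ as vectors in $\mathbb R^n$, we have
$$
\hat\sigma=|\xi+\rho|,\qquad T_n=\frac{W+D}{|\xi+\rho|}.
$$
Finally, set $L=\sum E|\xi_i|^3=\gamma/\sqrt n$ and $\varepsilon=\beta^{1/3}/\sqrt n$.

**Lemma 4.** $\|D\|_3+\|\rho\|_3\le C\varepsilon$.

*Proof.* We have $U_n-U_n^{(i)}=\frac mn(q_i-q_i^{(i)})$ and $\|q_i\|_3\le\|h\|_3$. So (5) gives $\|U_n\|_3\le C\varepsilon$.

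Given $X_i$, the variable $q_i$ is a U-statistic of degree $m-1$ with mean $g_i$. Apply the same argument conditionally and integrate the third power. This gives $\|r_i\|_3\le C\varepsilon$. (For $m=1$, $r_i=0$.)

Since $ED=0$ and $D-D^{(i)}=(r_i-r_i^{(i)})/\sqrt n$, (5) gives $\|D\|_3\le C\varepsilon$.

With $\kappa=\sqrt{n(n-1)}/(n-m)=1+O(1/n)$, we have $\sqrt n\,\rho_i=\kappa(r_i-U_n)+(\kappa-1)g_i$. Thus $\|\rho\|_3^2\le\sum\|\rho_i\|_3^2\le C\varepsilon^2$. ∎

## 4. Proof of Theorem 1(a)

It suffices to treat $x\ge0$. Negative $x$ follow by replacing $h$ with $-h$ and taking a one-sided limit.

Put $t=1+x$ and $a=t/8-1/4$. For $v\in\mathbb R^n$ define
$$
\psi(v)=\max(|v|,1/4),\qquad A(v)=x\psi(v+\rho)-\min(D,t/8).
$$
Then $A(v)\ge a$. The events $\{T_n>x\}$ and $\{W>A(\xi)\}$ agree outside $\{\hat\sigma<1/4\}\cup\{D>t/8\}$. By Lemma 4, $P(D>t/8)\le C\varepsilon^3/t^3$. So it remains to prove
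$$
|P(W>A(\xi))-\bar\Phi(x)|\le C\big(Lt^{-3}+\varepsilon e^{-ct}\big).\tag{7}
$$

By (4), both $S=W$ and $S=W-\xi_i$ satisfy
$$
P(S>t/16-1/4)\le C\big(e^{-ct}+Lt^{-3}\big).\tag{8}
$$
Fix a small absolute constant $c_0\le1/4$. If $t^3L>c_0$, then $e^{-ct}\le Ct^{-6}\le CLt^{-3}$. In that case $P(W>a)$ and $\bar\Phi(x)$ are both at most $CLt^{-3}$, and (7) follows. We therefore assume $t^3L\le c_0$.

### Step 1. Truncation

Put
$$
\zeta_i=\xi_i\mathbf 1\{|\xi_i|\le1/t\},\qquad Z=\sum_i\zeta_i,\qquad Y=|\zeta|^2-1,\qquad A=A(\zeta).
$$
Bounding the discarded parts by third moments gives
$$
\sum_iP(|\xi_i|>1/t)\le t^3L,\qquad |EZ|\le t^2L,\qquad |EY|\le tL.\tag{9}
$$
In particular, $\frac12\le\operatorname{Var}Z\le1$. Also $Ee^{2\zeta_i}\le1+2E\zeta_i+5E\zeta_i^2\le1+7/n$, so
$$
\|e^Z\|_2+\|e^{Z-\zeta_i}\|_2\le C.\tag{10}
$$

Suppose exactly one of $\{W>A(\xi)\}$ and $\{Z>A\}$ occurs. Then $\max(W,Z)>a$, and $|\xi_i|>1/t$ for some $i$. For this $i$, either $|\xi_i|>t/16$ or $\max(W-\xi_i,Z-\zeta_i)>t/16-1/4$. The last event is independent of $\xi_i$. By (8)–(10) and $t^3L\le1$,
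$$
|P(W>A(\xi))-P(Z>A)|\le CLt^{-3}+Ct^3L\big(e^{-ct}+Lt^{-3}\big)\le CLt^{-3}.\tag{11}
$$

### Step 2. A threshold that gives an i.i.d. sum

Let $B=x(1+|\zeta|^2)/2$, and note that $B\ge a$. Then
$$
\{Z>B\}=\Big\{\sum_i\eta_i>x/2\Big\},\qquad \eta_i=\zeta_i-x\zeta_i^2/2.
$$
Since $x|\zeta_i|\le1$, we have $|\eta_i|\le2|\xi_i|$ and $|\eta_i^2-\zeta_i^2|\le2t|\xi_i|^3$. By (9) and $1/n\le L^2$, the mean and variance of $\sum\eta_i$ are
$$
\mu=-x/2+O(t^2L),\qquad s^2=1+O(tL)-\mu^2/n=1+O(tL).
$$
Thus $y=(x/2-\mu)/s=x+O(t^2L)$. We choose $c_0$ so small that $s\ge1/2$ and $|y-x|\le1/2$. Then (4) and the mean value theorem give
$$
|P(Z>B)-\bar\Phi(x)|\le\frac{CL}{(1+|y|)^3}+Ct^2Le^{-t}\le CLt^{-3}.\tag{12}
$$

Let $J$ be the closed interval with endpoints $A$ and $B$. The events $\{Z>A\}$ and $\{Z>B\}$ agree unless $Z\in J$. By (11) and (12), inequality (7) will follow from
$$
P(Z\in J)\le Ce^{-ct}(L+\varepsilon).\tag{13}
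$$

### Step 3. Concentration

Write $\zeta_i'=\zeta_i^{(i)}$, and put
$$
d=4L\le1,\qquad \delta_i=\zeta_i-\zeta_i'=Z-Z^{(i)},\qquad G_i=|A-A^{(i)}|+|B-B^{(i)}|.
$$
Let $f(z)$ be the length of $(-\infty,z]\cap(J+[-d,d])$. This random function is nondecreasing. Because $A,B\ge a$,
$$
0\le f(z)\le(|A-B|+2d)\,\mathbf 1\{z\ge a-1\},\qquad |f(z)-f^{(i)}(z)|\le2G_i\,\mathbf 1\{z\ge a-1\}.\tag{14}
$$
Exchanging $X_i$ and $X_i'$ changes the sign of $\delta_i$, so
$$
2E[(Z-EZ)f(Z)]=\sum_iE\,\delta_i\{f(Z)-f^{(i)}(Z^{(i)})\}.
$$
Since $f$ is nondecreasing and has slope one on $J+[-d,d]$,
$$
\sum_i\delta_i\{f(Z)-f(Z^{(i)})\}\ge Q\,\mathbf 1\{Z\in J\},\qquad\text{where } Q=\sum_i|\delta_i|\min(|\delta_i|,d).
$$
The inequality $\min(v,d)\ge v-v^2/(4d)$ gives $EQ\ge2\operatorname{Var}Z-8L/(4d)\ge\frac12$. Independence gives $\operatorname{Var}Q\le2d^2$. Combining the last two displays, and using $\mathbf 1\{Z\in J\}\le e^{Z-a}$, we get
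$$
\tfrac12P(Z\in J)\le E\big[|Q-EQ|e^{Z-a}\big]+2E[(Z-EZ)f(Z)]+\sum_iE\big[|\delta_i|\,|f-f^{(i)}|(Z^{(i)})\big].
$$

The first term is at most $Ce^{-a}L$, by Cauchy–Schwarz and (10). For the other two, use (14) together with
$$
(Z-EZ)\mathbf 1\{Z\ge a-1\}\le2e^{Z/2}e^{(Z-a+1)/2},\qquad \mathbf 1\{Z^{(i)}\ge a-1\}\le e^{Z-\zeta_i+2-a}.
$$
The result is
$$
P(Z\in J)\le Ce^{-a/2}\Big\{L+E\big[e^Z|A-B|\big]+\sum_iE\big[|\delta_i|e^{Z-\zeta_i}G_i\big]\Big\}.\tag{15}
$$

### Step 4. The last two terms of (15)

The function $\psi$ is 1-Lipschitz, and
$$
0\le\tfrac12(1+|\zeta|^2)-\psi(\zeta)\le\tfrac12(1-|\zeta|)^2\le Y^2.
$$
Hence $|A-B|\le t(|D|+|\rho|+Y^2)$.

Let $\tilde E$ denote expectation under the density $e^Z/Ee^Z$. Under it the observations are still i.i.d., with marginal density $w=e^{\zeta_1}/Ee^{\zeta_1}$. Since $|w-1|\le C(|\zeta_1|+E|\zeta_1|)$ and $|\zeta_1|\le1$, both $|\tilde E\zeta_1^2-E\zeta_1^2|$ and $\tilde E\zeta_1^4$ are at most $CL/n$. Therefore
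$$
\tilde EY^2\le n\tilde E\zeta_1^4+(\tilde EY)^2\le CL+(tL+CL)^2\le CL.
$$
With (10), Cauchy–Schwarz and Lemma 4, this gives
$$
E\big[e^Z|A-B|\big]\le Ct(L+\varepsilon).\tag{16}
$$

Next, $\psi\ge1/4$ implies $|\psi(v)-\psi(v')|\le2\big||v|^2-|v'|^2\big|$. The vectors $\zeta$ and $\zeta^{(i)}$ differ only in coordinate $i$, so
$$
|\psi(\zeta+\rho)-\psi(\zeta^{(i)}+\rho)|\le2\big(\zeta_i^2+(\zeta_i')^2+4|\rho_i|\big).
$$
It follows that
$$
G_i\le Ct\big(\zeta_i^2+(\zeta_i')^2+H_i\big),\qquad\text{where } H_i=|\rho_i|+|\rho-\rho^{(i)}|+|D-D^{(i)}|.
$$
Both $D$ and $\rho$ are sums of functions of at most $m$ observations. So (6) and Lemma 4 give $\sum\|H_i\|_2^2\le C\varepsilon^2$. Since $Z-\zeta_i$ is independent of $(\zeta_i,\zeta_i')$, Cauchy–Schwarz and (10) give
$$
\sum_iE\big[|\delta_i|e^{Z-\zeta_i}G_i\big]\le Ct\Big(L+\sum_i\|\delta_i\|_2\|H_i\|_2\Big)\le Ct(L+\varepsilon).\tag{17}
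$$

Because $te^{-a/2}\le Ce^{-ct}$, (15)–(17) prove (13). This proves Theorem 1(a). ∎

## 5. Proof of Theorem 1(b)

Put $u=n/\beta^2$. We first show that
$$
P(\hat\sigma<1/4)\le Ce^{-cu}+C\,\mathbf 1_{\{m\ge2\}}\,\beta/n^2\qquad\text{for }u\ge1.\tag{18}
$$

**Pairing.** Let $b(y)=E|h(y,X_2,\dots,X_m)|^3$ and $I_i=\mathbf 1\{b(X_i)\le2^{10}\beta^3\}$. Then $Eb(X_1)=\beta$ and $P(I_i=0)\le2^{-10}\beta^{-2}$. For $j\le k=\lfloor n/2\rfloor$, put
$$
V_j=\tfrac12I_{2j-1}I_{2j}(g_{2j-1}-g_{2j})^2.
$$
We have $\hat\sigma^2\ge\frac1{2n}\sum_jI_{2j-1}I_{2j}(q_{2j-1}-q_{2j})^2$. Since $q_i=g_i+r_i$, the triangle inequality gives
$$
\hat\sigma\ge\Big(\frac1n\sum_jV_j\Big)^{1/2}-\Big(\frac1n\sum_iI_ir_i^2\Big)^{1/2}.
$$
Now $k\ge n/3$ and $6^{-1/2}-50^{-1/2}>1/4$. So $\hat\sigma<1/4$ forces either $\sum V_j\le k/2$ or $\frac1n\sum I_ir_i^2>\frac1{50}$. In the second case, $\frac1n\sum I_i(r_i^2-\frac1{100})_+>\frac1{100}$. By Markov's inequality,
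$$
P(\hat\sigma<1/4)\le P\Big(\sum_jV_j\le k/2\Big)+100\,E\big[I_1(r_1^2-\tfrac1{100})_+\big].\tag{19}
$$

**The first term of (19).** The $V_j$ are i.i.d. and nonnegative, with $EV_1^{3/2}\le3\beta$. By Hölder's inequality,
$$
1-EV_1\le2\beta^{2/3}P(I_1I_2=0)^{1/3}\le\tfrac14.
$$
Use $e^{-v}\le1-v+v^{3/2}$ for $v\ge0$, and take $\lambda=(24\beta)^{-2}$. The usual Chernoff argument gives
$$
P\Big(\sum_jV_j\le k/2\Big)\le\exp\big\{k(-\lambda/4+3\beta\lambda^{3/2})\big\}=e^{-k\lambda/8}\le e^{-cu}.
$$

**The second term of (19).** It vanishes if $m=1$. Let $m\ge2$, and condition on $X_1=y$, where $b(y)\le2^{10}\beta^3$. Then $r_1$ is a U-statistic with the centered kernel $h(y,\cdot)-g(y)$. This kernel has variance at most $b(y)^{2/3}\le C\beta^2$, and third absolute moment at most $8b(y)$.

Let $M$ be the mean of $\lfloor(n-1)/(m-1)\rfloor\ge n/(2m)$ independent copies of this kernel. By (4), or trivially if the variance is zero,
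$$
P(|M|>v)\le e^{-cuv^2}+\frac{Cb(y)}{n^2v^3}\qquad(v>0).
$$
Hoeffding's averaging now gives
$$
E\big[(r_1^2-\tfrac1{100})_+\,\big|\,X_1=y\big]\le\int_{1/10}^\infty2v\,P(|M|>v)\,dv\le Ce^{-cu}+\frac{Cb(y)}{n^2}.
$$
Integrating over $y$ proves (18).

**Removing the constant before the exponential.** For $u$ above some $u_0=u_0(m)\ge1$, the term $Ce^{-cu}$ in (18) is at most $e^{-cu/2}$. So it remains to treat $u\le u_0$.

Since $E[q_i-U_n\mid X_i]=(1-m/n)g_i$, Jensen's inequality gives $E\hat\sigma^2\ge(n-1)/n\ge\frac12$. Also
$$
E|\xi|^3\le\sum_iE\Big[\xi_i^2\Big(|\xi_i|+\big(\textstyle\sum_{j\ne i}\xi_j^2\big)^{1/2}\Big)\Big]\le L+1.
$$
By Lemma 4 and $u\le u_0$, we get $E\hat\sigma^3\le C(1+L+\varepsilon^3)\le Cu^{-1/2}$. Hölder's inequality gives
$$
\tfrac12\le E\hat\sigma^2\le\tfrac1{16}+(E\hat\sigma^3)^{2/3}P(\hat\sigma\ge1/4)^{1/3}.
$$
Hence $P(\hat\sigma\ge1/4)\ge cu$, and so $P(\hat\sigma<1/4)\le1-cu\le e^{-cu}$. This proves Theorem 1(b). ∎
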